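\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\section}{\normalfont\scshape\large}{\S\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalfont\scshape\normalsize}{\thesubsection.}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\axs}{\mathcal{A}}
\newcommand{\calc}{\mathsf{NIK_{m}}(\axs)}
\newcommand{\conv}[1]{\overline{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\xdia}{\dia{x}}
\newcommand{\lab}[2]{#1\,{:}\,#2}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\cov}{\vartriangleleft}
\newcommand{\Lr}[1]{{#1}\mathsf{L}}
\newcommand{\Rr}[1]{{#1}\mathsf{R}}
\newcommand{\id}{\mathsf{id}}
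\newcommand{\ddr}{\mathsf{d}_{x}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\rul}[3]{\dfrac{#1}{#2}\;#3}

\title{Nested Sequents for Intuitionistic Multi-Modal Logics:\\ Cut-Elimination without Structural Lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We give a short proof of Lyon's theorem that cut is admissible in the single-conclusioned nested sequent calculus of every intuitionistic grammar logic. The original proof establishes that eight structural rules are height-preserving admissible and five rules are height-preserving invertible, and then permutes cuts upward in a lexicographic induction. Ours uses none of these steps. We order the left-hand sides of nested sequents by reachability in bottom-up proof-search and define a forcing relation over this order. One induction on formulae and one induction on proofs then give the theorem. The argument is constructive, treats all the logics at once, and applies to the calculi as they were originally defined. The structural rules, including the shift rule, and completeness follow as corollaries. We also prove directly that the general validity problem is undecidable.

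\section{Introduction}

\subsection{Intuitionistic Modal Logics.}
In the modal logics of Fischer Servi~\cite{Fis84} and of Plotkin and Stirling~\cite{PloSti86}, box and diamond behave as intuitionistic quantifiers over accessible worlds. Simpson~\cite{Sim94} developed this reading systematically, and Ewald~\cite{Ewa86} studied the corresponding tense logics. Lyon's \emph{intuitionistic grammar logics (IGLs)}~\cite{Lyo21} form a common generalization. An IGL has several modalities, each with a converse. Its axioms may require an accessibility relation to be serial or to contain a given composite of accessibility relations. Requirements of the second kind amount to a context-free grammar, and they cover reflexivity, symmetry, transitivity, and Euclideanity.

\subsection{Proof Theory and Sequents.}
Nested sequents~\cite{Bru09,Bul92,Kas94} arrange ordinary sequents in a tree. For grammar logics, the frame conditions can be confined to two \emph{propagation rules}, which move a formula along any walk in the tree whose label the grammar generates~\cite{TiuIanGor12}. Lyon~\cite{Lyo25} gave a calculus $\calc$ of this kind for each set $\axs$ of axioms. The main theorem of that paper~\cite[Theorem~4.6]{Lyo25} states that cut is admissible in every $\calc$.

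Two features of the calculi make a Gentzen-style proof laborious. First, most left rules discard their principal formula when read bottom-up. One therefore needs inversion and contraction lemmas, and contracting diamonds leads to contracting subtrees. Second, reducing a modal cut moves a subtree from one node to another, and the side conditions of the propagation rules must survive the move.

\subsection{Related Work and Contributions.}
Stra{\ss}burger~\cite{Str13} eliminated cuts from nested calculi for the intuitionistic modal cube. For IGLs, cut-free nested calculi were first obtained by eliminating cuts from labeled calculi, removing their relational rules, and translating the result~\cite{Lyo22}. The direct proof in~\cite{Lyo25} begins with height-preserving admissibility and invertibility lemmas, among them one for a \emph{shift} rule that moves subtrees. It then permutes cuts by induction on the cut formula and the heights of the premises. Lyon and Orlandelli~\cite{LyoOrl26} also eliminate cuts by permutation, for quantified modal logics. Arguments by proof-search and counter-models are available for multi-conclusioned tense calculi with $\mathrm{T}$, $\mathrm{B}$, and $\mathrm{D}$~\cite{Lyo26}, and for a labeled calculus for second-order tense logic~\cite{BecDasMarPad26}.

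Our proof belongs to a different tradition, that of normalization by evaluation~\cite{BerSch91} and of cut-elimination in the style of Okada~\cite{Oka02} and of Herbelin and Lee~\cite{HerLee09}. The division into Lemmas~\ref{lem:formulae} and~\ref{lem:proofs} is the usual one there. Our forcing clauses are adapted from Ilik's continuation-passing models~\cite{Ili13}, which are the closest precedent, with the modalities read as in~\cite{Sim94}. The language of covers comes from formal topology~\cite{Sam95}, and Valliappan~\cite{Val26} uses covers to prove normalization for other intuitionistic modal logics. We claim no novelty for this general method. Our contributions are the following.

(1) Kripke-style versions of the method order contexts by inclusion and let hypotheses be reused freely. Applied to $\calc$, they would still require the weakening and contraction lemmas. We use instead \emph{the order generated by the rules themselves}. If a hypothesis disappears along this order, then its left rule has been applied, and the result of that application remains forced. This observation replaces all inversion and contraction arguments. The shift rule is replaced by assigning a value to a fresh name. The resulting proof of cut-admissibility (Sections~\ref{subsec:forcing} and~\ref{subsec:cut}) covers every rule and cites no earlier result.

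(2) Completeness and the admissibility of the structural rules of~\cite{Lyo25} are derived afterward.

(3) We observe that the undecidability theorem of~\cite{Lyo25} requires neither a proof calculus nor a negative translation.

\subsection{Paper Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:calculi} recall the logics and their calculi. Section~\ref{sec:properties} proves cut-admissibility and its corollaries. Section~\ref{sec:undec} treats undecidability and the negative translation, and Section~\ref{sec:conclusion} compares what the two proofs of cut-admissibility provide.

\section{Preliminaries}\label{sec:prelim}

The definitions follow~\cite{Lyo21,Lyo25}. Models and the Hilbert system play no part in the proof of cut-admissibility.

\subsection{Syntax and Semantics.}
An \emph{alphabet} $\Sigma$ consists of finitely many \emph{forward} characters $a$, each paired with a distinct \emph{backward} character $\conv{a}$, where $\conv{\conv{a}}=a$. With $p$ ranging over atoms and $x$ over $\Sigma$, the formulae are
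\[
A ::= p \mid \bot \mid A\lor A \mid A\land A \mid A\to A \mid \xdia A \mid [x]A .
\]
We abbreviate $A\to\bot$ by $\neg A$. For a possibly empty string $s=x_1\cdots x_n$, we put $\conv{s}=\conv{x}_n\cdots\conv{x}_1$, $[s]A=[x_1]\cdots[x_n]A$, and $\dia{s}A=\dia{x_1}\cdots\dia{x_n}A$.

A \emph{model} is a non-empty pre-order $(W,\le)$ with a monotone valuation and relations $R_x\subseteq W\times W$ such that:
\begin{itemize}
\item[(F1)] if $wR_xv$ and $w\le w'$, then $w'R_xv'$ for some $v'\ge v$;
\item[(F2)] if $wR_xv$ and $v\le v'$, then $w'R_xv'$ for some $w'\ge w$;
\item[(F3)] $R_{\conv{x}}$ is the converse of $R_x$.
\end{itemize}
The propositional connectives have their intuitionistic Kripke semantics. The formula $\xdia A$ holds at $w$ if $A$ holds at some $v$ with $wR_xv$. The formula $[x]A$ holds at $w$ if $A$ holds at $v$ whenever $w\le u$ and $uR_xv$.

\subsection{Intuitionistic Grammar Logics.}\label{subsec:igl}
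Fix a finite set $\axs$ of axioms of the forms
\[
\mathrm{D}_x:\ [x]A\to\xdia A,
\qquad
\mathrm{IPA}_{x,s}:\ (\dia{s}A\to\xdia A)\land([x]A\to[s]A).
\]
In an \emph{$\axs$-model}, $R_x$ is serial for each $\mathrm{D}_x\in\axs$, and $w_0R_{x_1}w_1\cdots R_{x_n}w_n$ implies $w_0R_xw_n$ for each $\mathrm{IPA}_{x,x_1\cdots x_n}\in\axs$. A formula is \emph{$\axs$-valid} if it holds throughout every $\axs$-model. By~\cite{Lyo21}, the $\axs$-valid formulae are exactly those obtained by modus ponens and necessitation (from $A$ infer $[x]A$) from instances of the intuitionistic axioms, the axioms in $\axs$, and the following:
\[
\begin{array}{ll@{\qquad}ll}
\text{A1} & [x](A\to B)\to([x]A\to[x]B) & \text{A6} & \neg\xdia\bot\\
\text{A2} & [x](A\land B)\leftrightarrow([x]A\land[x]B) & \text{A7} & (A\to[x]\dia{\conv{x}}A)\land(\xdia[\conv{x}]A\to A)\\
\text{A3} & \xdia(A\lor B)\leftrightarrow(\xdia A\lor\xdia B) & \text{A8} & (\xdia A\to[x]B)\to[x](A\to B)\\
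\text{A4} & [x](A\to B)\to(\xdia A\to\xdia B) & \text{A9} & \xdia(A\to B)\to([x]A\to\xdia B)\\
\text{A5} & ([x]A\land\xdia B)\to\xdia(A\land B)
\end{array}
\]

\subsection{Grammar-Theoretic Preliminaries.}
Each $\mathrm{IPA}_{x,s}\in\axs$ contributes the two productions $x\longrightarrow s$ and $\conv{x}\longrightarrow\conv{s}$. Let $L_x\subseteq\Sigma^*$ be the set of strings derivable from $x$ in zero or more steps, so that $x\in L_x$. Mirroring and composing derivations gives, respectively:
\begin{itemize}
\item[(G1)] if $s\in L_x$, then $\conv{s}\in L_{\conv{x}}$;
\item[(G2)] if $y_1\cdots y_n\in L_x$ and $s_i\in L_{y_i}$ for all $i$, then $s_1\cdots s_n\in L_x$.
\end{itemize}

\section{Nested Sequent Systems}\label{sec:calculi}

A nested sequent of~\cite{Lyo25} is a tree of named Gentzen sequents whose consequents contain at most one formula in total. We write this formula separately from the rest.

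An \emph{input} $G$ is a finite rooted tree together with a finite multiset of \emph{labeled formulae} $\lab{w}{A}$, where $w$ is a node. The nodes are called \emph{names} and are drawn from an infinite supply. Each edge $(w,x,u)$ carries a character $x$. A \emph{sequent} is an expression $G\vdash\gamma$ whose \emph{output} $\gamma$ is either $\emptyset$ or a labeled formula at a name of $G$. For a name $w$ of $G$, we write $G,\lab{w}{A}$ for the result of adding a formula, and $G,(w,x,u)$ for the result of adding a leaf whose name $u$ is not in $G$. For example, the nested sequent $A\vdash\emptyset,(x)[B\vdash C]$ is now written $\lab{w}{A},(w,x,u),\lab{u}{B}\vdash\lab{u}{C}$.

\begin{definition}[Propagation]
A \emph{walk} in $G$ may cross an edge $(w,x,u)$ from $w$ to $u$, reading $x$, or from $u$ to $w$, reading $\conv{x}$. Walks may be empty and may revisit names. We write $wR^G_xu$ if some walk from $w$ to $u$ reads a string in $L_x$.
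\end{definition}

\begin{figure}[t]
\small
\begin{gather*}
\rul{}{G,\lab{w}{p}\vdash\lab{w}{p}}{\id}
\qquad
\rul{}{G,\lab{w}{\bot}\vdash\gamma}{\Lr{\bot}}
\qquad
\rul{G,(w,x,u)\vdash\gamma}{G\vdash\gamma}{\ddr}
\\[2ex]
\rul{G,\lab{w}{A},\lab{w}{B}\vdash\gamma}{G,\lab{w}{A\land B}\vdash\gamma}{\Lr{\land}}
\qquad
\rul{G\vdash\lab{w}{A}\qquad G\vdash\lab{w}{B}}{G\vdash\lab{w}{A\land B}}{\Rr{\land}}
\\[2ex]
\rul{G,\lab{w}{A}\vdash\gamma\qquad G,\lab{w}{B}\vdash\gamma}{G,\lab{w}{A\lor B}\vdash\gamma}{\Lr{\lor}}
\qquad
\rul{G\vdash\lab{w}{A_i}}{G\vdash\lab{w}{A_1\lor A_2}}{\Rr{\lor}}
\\[2ex]
\rul{G,\lab{w}{A\to B}\vdash\lab{w}{A}\qquad G,\lab{w}{B}\vdash\gamma}{G,\lab{w}{A\to B}\vdash\gamma}{\Lr{\to}}
\qquad
\rul{G,\lab{w}{A}\vdash\lab{w}{B}}{G\vdash\lab{w}{A\to B}}{\Rr{\to}}
\\[2ex]
\rul{G,(w,x,u),\lab{u}{A}\vdash\gamma}{G,\lab{w}{\xdia A}\vdash\gamma}{\Lr{\xdia}}
\qquad
\rul{G\vdash\lab{u}{A}}{G\vdash\lab{w}{\xdia A}}{\Rr{\xdia}^{\dagger}}
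\\[2ex]
\rul{G,\lab{w}{[x]A},\lab{u}{A}\vdash\gamma}{G,\lab{w}{[x]A}\vdash\gamma}{\Lr{[x]}^{\dagger}}
\qquad
\rul{G,(w,x,u)\vdash\lab{u}{A}}{G\vdash\lab{w}{[x]A}}{\Rr{[x]}}
\end{gather*}
\caption{The calculus $\calc$. The side condition $\dagger$ is $wR^G_xu$, where $w=u$ is allowed. The rule $\ddr$ is present exactly when $\mathrm{D}_x\in\axs$.}\label{fig:calc}
\end{figure}

Figure~\ref{fig:calc} transcribes the calculus of~\cite{Lyo25} rule for rule. Names only identify positions in the tree, so a rule that adds a leaf may give it any unused name. \emph{Provable} always means provable in $\calc$, which does not contain the rule
\[
\rul{G\vdash\lab{w}{A}\qquad G,\lab{w}{A}\vdash\gamma}{G\vdash\gamma}{\cut}.
\]
The \emph{left rules} are those whose name ends in $\mathsf{L}$, including $\Lr{\bot}$. Every premise of a left rule or of $\ddr$ is called \emph{main}, except the first premise of $\Lr{\to}$. A main premise has the same output as the conclusion.

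A \emph{map} from $G$ to $H$ is a function $\rho$ from the names of $G$ to the names of $H$ such that $\rho w\,R^H_x\,\rho u$ for every edge $(w,x,u)$ of $G$. It need not be injective. We put $\rho(\lab{w}{A})=\lab{\rho w}{A}$ and $\rho\emptyset=\emptyset$.

\begin{lemma}\label{lem:paths}
If $\rho$ is a map from $G$ to $H$ and $wR^G_xu$, then $\rho w\,R^H_x\,\rho u$.
\end{lemma}

\begin{proof}
Take a walk from $w$ to $u$ reading $y_1\cdots y_n\in L_x$. The images of the endpoints of its $i$th step are joined in $H$ by a walk reading a string in $L_{y_i}$; if the step crosses an edge backward, this uses (G1). Concatenate these walks and apply (G2).
\end{proof}

\section{Proof-Theoretic Properties}\label{sec:properties}

We define a forcing relation between inputs and outputs and prove three things about it. An input forces its own formulae, forced outputs are provable, and every rule is sound for forcing, including $\cut$.

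\subsection{The Search Order and Forcing.}\label{subsec:forcing}

\begin{definition}[Search Order]
Let $\preceq$ be the least pre-order on inputs such that $G\preceq H$ whenever some rule instance in Figure~\ref{fig:calc} has a conclusion with input $G$ and a premise with input $H$. If $G\preceq H$, we say that $H$ is \emph{above} $G$.
\end{definition}

The definition disregards both outputs and provability. Three facts can be read off the rules.
\begin{itemize}
\item[(S1)] The inputs $G,\lab{w}{A}$ and $G,(w,x,u)$ are above $G$, by $\Rr{\to}$ and $\Rr{[x]}$.
\item[(S2)] If $G\preceq H$, then $H$ retains all names, edges, labeled atoms, and labeled box formulae of $G$. In particular, $R^G_x\subseteq R^H_x$.
\item[(S3)] If $G\preceq H$ and $\lab{w}{A}$ occurs in $G$ but not in $H$, then $H$ is above the input of a main premise of a left rule with principal formula $\lab{w}{A}$. Indeed, no other step removes $\lab{w}{A}$.
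\end{itemize}

\begin{definition}[Cover]
A set $X$ of inputs \emph{settles} a sequent $H\vdash\delta$ if $K\vdash\delta$ is provable for every $K\in X$ above $H$. We say that $X$ \emph{covers} $G$, and write $G\cov X$, if every sequent $H\vdash\delta$ with $G\preceq H$ that $X$ settles is provable.
\end{definition}

Informally, $G\cov X$ says that when proving a sequent above $G$, we may assume that its input lies in $X$.

\begin{definition}[Forcing]
We say that $G$ \emph{forces} $\gamma$, and write $G\Vdash\gamma$, if $G\cov\val{\gamma}$. The sets $\val{\gamma}$ of inputs are defined by recursion on formulae. Both $\val{\emptyset}$ and $\val{\lab{w}{\bot}}$ are empty, and
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
G\in\val{\lab{w}{p}} & \lab{w}{p}\text{ occurs in }G;\\[2pt]
G\in\val{\lab{w}{A\land B}} & G\Vdash\lab{w}{A}\text{ and }G\Vdash\lab{w}{B};\\[2pt]
G\in\val{\lab{w}{A\lor B}} & G\Vdash\lab{w}{A}\text{ or }G\Vdash\lab{w}{B};\\[2pt]
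G\in\val{\lab{w}{A\to B}} & H\Vdash\lab{w}{B}\text{ whenever }G\preceq H\text{ and }H\Vdash\lab{w}{A};\\[2pt]
G\in\val{\lab{w}{\xdia A}} & G\Vdash\lab{u}{A}\text{ for some }u\text{ with }wR^G_xu;\\[2pt]
G\in\val{\lab{w}{[x]A}} & H\Vdash\lab{u}{A}\text{ whenever }G\preceq H\text{ and }wR^H_xu.
\end{array}
\]
\end{definition}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(a)] If $G\Vdash\gamma$, then every input above $G$ forces $\gamma$. The set $\val{\gamma}$ is upward closed, and all its members force $\gamma$.
\item[(b)] If $G\cov X$ and every $K\in X$ above $G$ forces $\gamma$, then $G\Vdash\gamma$.
\item[(c)] Suppose that each sequent $H\vdash\delta$ with $G\preceq H$ either has $H\in X$, or is the conclusion of a left rule or of $\ddr$ whose main premises have their inputs in $X$ and whose other premise, if any, is provable. Then $G\cov X$.
\end{itemize}
\end{lemma}

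\begin{proof}
(a) The first claim holds because $\preceq$ is transitive. Upward closure of $\val{\gamma}$ follows from the first claim, (S2), and transitivity. Now let $G\in\val{\gamma}$, and suppose that $\val{\gamma}$ settles $H\vdash\delta$ with $G\preceq H$. Then $H$ itself lies in $\val{\gamma}$, so $H\vdash\delta$ is provable.

(b) Suppose that $\val{\gamma}$ settles $H\vdash\delta$ with $G\preceq H$. For each $K\in X$ above $H$, it also settles $K\vdash\delta$, which is therefore provable, as $K\Vdash\gamma$. Thus $X$ settles $H\vdash\delta$, and this sequent is provable because $G\cov X$.

(c) Suppose that $X$ settles $H\vdash\delta$ with $G\preceq H$. If $H\in X$, we are done. In the other case, each main premise has output $\delta$ and an input in $X$ above $H$, so it is provable. Apply the rule.
\end{proof}

\subsection{Cut-Admissibility.}\label{subsec:cut}

Below, (a), (b), and (c) refer to Lemma~\ref{lem:basic}, and IH is the induction hypothesis.

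\begin{lemma}\label{lem:formulae}
Let $w$ be a name of $G$.
\begin{itemize}
\item[(i)] If $\lab{w}{A}$ occurs in $G$, then $G\Vdash\lab{w}{A}$.
\item[(ii)] If $G\Vdash\lab{w}{A}$, then $G\vdash\lab{w}{A}$ is provable.
\end{itemize}
\end{lemma}

\begin{proof}
We prove both claims, for all $G$ and $w$, by induction on $A$.

(i) If $A$ is an atom, then $G\in\val{\lab{w}{A}}$, and (a) applies.

\emph{$A$ is $\bot$, $B\land C$, $B\lor C$, or $\xdia B$.} By IH(i), every premise of a left rule with principal formula $\lab{w}{A}$ has its input in $\val{\lab{w}{A}}$. Consider a sequent $H\vdash\delta$ with $G\preceq H$. If $\lab{w}{A}$ occurs in $H$, the sequent is the conclusion of such a rule. If it does not, then $H\in\val{\lab{w}{A}}$ by (S3) and upward closure. Hence $G\cov\val{\lab{w}{A}}$ by (c).

\emph{$A$ is $B\to C$.} By (a), it suffices to show $G\in\val{\lab{w}{A}}$. Let $G\preceq G'$ with $G'\Vdash\lab{w}{B}$, and let $X$ be the set of inputs that force $\lab{w}{C}$. By IH(i), the main premise of any $\Lr{\to}$ with principal formula $\lab{w}{A}$ has its input in $X$. Consider $H\vdash\delta$ with $G'\preceq H$. If $\lab{w}{A}$ occurs in $H$, the sequent is the conclusion of such a rule, and the first premise $H\vdash\lab{w}{B}$ is provable by (a) and IH(ii). If it does not, then $H\in X$ by (S3) and (a). Hence $G'\cov X$ by (c), and $G'\Vdash\lab{w}{C}$ by (b).

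\emph{$A$ is $[x]B$.} Again we show $G\in\val{\lab{w}{A}}$. Let $G\preceq G'$ with $wR^{G'}_xu$, and let $X$ be the set of inputs that force $\lab{u}{B}$. By (S2), every $H\vdash\delta$ with $G'\preceq H$ follows by $\Lr{[x]}$ from $H,\lab{u}{B}\vdash\delta$. The input of this premise is in $X$ by IH(i). Hence $G'\cov X$ by (c), and $G'\Vdash\lab{u}{B}$ by (b).

(ii) Since $G\cov\val{\lab{w}{A}}$, it suffices to prove $K\vdash\lab{w}{A}$ for each $K\in\val{\lab{w}{A}}$ above $G$. For $\bot$ there is no such $K$, and for an atom we use $\id$. For $B\land C$, $B\lor C$, and $\xdia B$, IH(ii) supplies the premises of the corresponding right rule.

If $A=B\to C$, then $K,\lab{w}{B}$ is above $K$ by (S1) and forces $\lab{w}{B}$ by IH(i). It therefore forces $\lab{w}{C}$, and we apply IH(ii) and $\Rr{\to}$. If $A=[x]B$, then $K,(w,x,u)$ is above $K$ by (S1), and so forces $\lab{u}{B}$. We apply IH(ii) and $\Rr{[x]}$.
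\end{proof}

Write $H\Vdash_\rho G$ if $\rho$ is a map from $G$ to $H$ and $H\Vdash\lab{\rho w}{A}$ for every $\lab{w}{A}$ in $G$. By (S2) and (a), this property passes from $H$ to every input above $H$.

\begin{lemma}\label{lem:proofs}
If $G\vdash\gamma$ has a proof in $\calc+\cut$ and $H\Vdash_\rho G$, then $H\Vdash\rho\gamma$.
\end{lemma}

\begin{proof}
We use induction on the proof, for all $H$ and $\rho$. Formulae and names are as displayed in the last rule.

\emph{$\id$ and $\cut$.} For $\id$, the claim is part of the hypothesis. For $\cut$, IH on the first premise gives $H\Vdash\lab{\rho w}{A}$. Hence $H\Vdash_\rho G,\lab{w}{A}$, and IH on the second premise gives $H\Vdash\rho\gamma$.

\emph{Right rules.} By (a), it suffices to show $H\in\val{\rho\gamma}$.
\begin{itemize}
\item $\Rr{\land}$, $\Rr{\lor}$, $\Rr{\xdia}$. This is IH, together with Lemma~\ref{lem:paths} for the side condition of $\Rr{\xdia}$.
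\item $\Rr{\to}$. Let $H\preceq K$ and $K\Vdash\lab{\rho w}{A}$. Then $K\Vdash_\rho G,\lab{w}{A}$, so $K\Vdash\lab{\rho w}{B}$ by IH.
\item $\Rr{[x]}$. Let $H\preceq K$ and $\rho w\,R^K_x\,v$. Extend $\rho$ to $\rho'$ by $u\mapsto v$. Then $K\Vdash_{\rho'}G,(w,x,u)$, so $K\Vdash\lab{v}{A}$ by IH.
\end{itemize}

\emph{Left rules and $\ddr$.} For a left rule with principal labeled formula $\varphi$, let $X=\val{\rho\varphi}$. Then $H\cov X$ by hypothesis. For $\ddr$, let $X$ be the set of inputs having an edge of the form $(\rho w,x,v)$. Then $H\cov X$ by (c), using $\ddr$ at $\rho w$. In both cases, (b) reduces the claim to $K\Vdash\rho\gamma$ for each $K\in X$ above $H$. By IH, it is enough to find a main premise $G'\vdash\gamma$ and an extension $\rho'$ of $\rho$ with $K\Vdash_{\rho'}G'$. We already have $K\Vdash_\rho G$, so only the formulae and the edge added in $G'$ need checking.
\begin{itemize}
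\item $\Lr{\bot}$. There is no $K\in X$.
\item $\Lr{\land}$. The input $K$ forces both $\lab{\rho w}{A}$ and $\lab{\rho w}{B}$.
\item $\Lr{\lor}$. The input $K$ forces $\lab{\rho w}{A}$ or $\lab{\rho w}{B}$. Take the corresponding premise.
\item $\Lr{\to}$. IH on the first premise gives $K\Vdash\lab{\rho w}{A}$, whence $K\Vdash\lab{\rho w}{B}$.
\item $\Lr{[x]}$. Lemma~\ref{lem:paths} gives $\rho w\,R^K_x\,\rho u$, whence $K\Vdash\lab{\rho u}{A}$.
\item $\Lr{\xdia}$. Some $v$ satisfies $\rho w\,R^K_x\,v$ and $K\Vdash\lab{v}{A}$. Extend $\rho$ by $u\mapsto v$.
\item $\ddr$. The input $K$ has an edge $(\rho w,x,v)$. Extend $\rho$ by $u\mapsto v$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Cut-Admissibility]\label{thm:cut}
For every $\axs$, each sequent that has a proof in $\calc+\cut$ has a proof in $\calc$. In particular, $\cut$ is admissible.
\end{theorem}

\begin{proof}
Let $G\vdash\gamma$ be such a sequent, and let $\rho$ be the identity on the names of $G$. Lemma~\ref{lem:formulae}(i) gives $G\Vdash_\rho G$, so $G\Vdash\gamma$ by Lemma~\ref{lem:proofs}. If $\gamma$ is a labeled formula, apply Lemma~\ref{lem:formulae}(ii). If $\gamma=\emptyset$, then the empty set covers $G$ and vacuously settles $G\vdash\emptyset$, which is therefore provable.
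\end{proof}

\subsection{Structural Rules and Completeness.}

\begin{corollary}\label{cor:structural}
Let $\rho$ be a map from $G$ to $H$ such that $\lab{\rho w}{A}$ occurs in $H$ whenever $\lab{w}{A}$ occurs in $G$. If $G\vdash\gamma$ is provable, then so is $H\vdash\rho\gamma$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:formulae}(i) gives $H\Vdash_\rho G$. Continue as in Theorem~\ref{thm:cut}.
\end{proof}

\begin{remark}
All eight structural rules of~\cite{Lyo25} are now seen to be admissible. Taking $\rho$ to be an inclusion gives left weakening, external weakening, left contraction, and necessitation, which adds a new root. Identifying two copies of a subtree gives external contraction. The shift rule merges an $x$-child of $w$ into a name $v$ with $wR^H_xv$, where $H$ is the input of its conclusion; here $\rho$ sends that child to $v$ and fixes the other names. Finally, if $G\vdash\emptyset$ or $G\vdash\lab{w}{\bot}$ is provable, then the empty set covers $G$ by the proof of Theorem~\ref{thm:cut}, so every $G\vdash\delta$ is provable. This gives right weakening and the right bottom rule.
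\end{remark}

As in~\cite{Lyo25}, completeness follows from that of the Hilbert system.

\begin{corollary}[Completeness]
If $A$ is $\axs$-valid, then the one-node sequent ${}\vdash\lab{w}{A}$ is provable.
\end{corollary}

\begin{proof}
We simulate the system of Section~\ref{subsec:igl}. By Lemma~\ref{lem:formulae}, every sequent $G,\lab{w}{B}\vdash\lab{w}{B}$ is provable, so the intuitionistic axioms have their usual sequent proofs.

For a modal axiom, first decompose the displayed connectives bottom-up with $\Rr{\land}$, $\Rr{\to}$, $\Lr{\land}$, $\Lr{\lor}$, the right box rules, and the left diamond rules. For A1--A9, each resulting sequent has a single edge. A6 then closes by $\Lr{\bot}$. The others close by propositional rules and by propagating each remaining displayed modality across that edge, backward in the case of A7. For instance, A8 leaves
\[
\lab{w}{\xdia A\to[x]B},\ (w,x,u),\ \lab{u}{A}\ \vdash\ \lab{u}{B},
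\]
where we apply $\Lr{\to}$, followed by $\Rr{\xdia}$ in the first premise and $\Lr{[x]}$ in the second. For $\mathrm{IPA}_{x,s}$, each resulting sequent has a path reading $s\in L_x$, and one propagation along it suffices. For $\mathrm{D}_x$, apply $\ddr$, $\Lr{[x]}$, and $\Rr{\xdia}$.

For necessitation, Corollary~\ref{cor:structural} turns ${}\vdash\lab{w}{A}$ into $(w,x,u)\vdash\lab{u}{A}$, and $\Rr{[x]}$ applies. For modus ponens, it turns ${}\vdash\lab{w}{A}$ into $\lab{w}{A\to B}\vdash\lab{w}{A}$. Then $\Lr{\to}$ gives $\lab{w}{A\to B}\vdash\lab{w}{B}$, which we cut with ${}\vdash\lab{w}{A\to B}$.
\end{proof}

\section{Undecidability and Negative Translations}\label{sec:undec}

An instance of the \emph{general validity problem} consists of $\Sigma$, $\axs$, and $A$, and the question is whether $A$ is $\axs$-valid. In~\cite{Lyo25}, its undecidability is transferred from the classical result of Baldoni, Giordano, and Martelli~\cite{BalGioMar98} by a negative translation. The classical idea of encoding the intersection of two context-free languages also works directly, with seriality supplying the necessary paths. We use the theorem that it is undecidable whether two context-free grammars generate a common word~\cite{BarPerSha61}.

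\begin{theorem}
The general validity problem for IGLs is undecidable, even for formulae of the form $[a]p\to\dia{b}p$.
\end{theorem}

\begin{proof}
Take two context-free grammars with terminal set $T$, disjoint sets of non-terminals, and start symbols $a$ and $b$. Use all their symbols as the forward characters. Let $\axs$ consist of $\mathrm{IPA}_{x,s}$ for each production $x\longrightarrow s$ and $\mathrm{D}_t$ for each $t\in T$. We claim that $[a]p\to\dia{b}p$ is $\axs$-valid exactly when the grammars generate a common word.

Suppose that both generate $s\in T^*$, and let $w$ be a world of an $\axs$-model. Seriality gives a path reading $s$ from $w$ to some $u$. Undoing the two derivations of $s$ one production at a time, the path conditions give $wR_au$ and $wR_bu$. So $\dia{b}p$ holds at every world where $[a]p$ does.

Suppose that there is no common word. Let $W=T^*$, with equality as $\le$. For a forward character $x$, let $R_x$ consist of the pairs $(r,rs)$ with $r,s\in T^*$ such that $x$ derives $s$ in zero or more steps, and let $R_{\conv{x}}$ be its converse. Let $p$ hold exactly at the words derived from $a$. Each $R_t$ is serial, and the path conditions hold because derivations compose. This is thus an $\axs$-model, and at the empty word $[a]p$ holds while $\dia{b}p$ fails.
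\end{proof}

The embedding itself can be recovered at the level of validity by the textbook argument of G\"odel and Gentzen. Call a model \emph{classical} if $\le$ is equality. The translation of~\cite{Lyo25} commutes with $\land$, $\to$, and $[x]$, and sets
\[
p^-=\neg\neg p,\quad
\bot^-=\neg\neg\bot,\quad
(A\lor B)^-=\neg(\neg A^-\land\neg B^-),\quad
(\xdia A)^-=\neg[x]\neg A^- .
\]

\begin{theorem}
A formula $A$ holds throughout all classical $\axs$-models if and only if $A^-$ is $\axs$-valid.
\end{theorem}

\begin{proof}
In classical models $A$ and $A^-$ are equivalent, which gives one direction. For the other, Sahlqvist's completeness theorem (see~\cite[Chapter~4]{BlaRijVen01}) shows that the formulae holding throughout all classical $\axs$-models are generated by modus ponens and necessitation from:
\begin{itemize}
\item[(1)] the intuitionistic axioms for $\land$, $\to$, and $\bot$, the axioms A1 and $B\to[x]\neg[\conv{x}]\neg B$, the axiom $[x]B\to[s]B$ for each $\mathrm{IPA}_{x,s}\in\axs$, and $[x]B\to\neg[x]\neg B$ for each $\mathrm{D}_x\in\axs$;
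\item[(2)] $(B\lor C)\leftrightarrow\neg(\neg B\land\neg C)$ and $\xdia B\leftrightarrow\neg[x]\neg B$;
\item[(3)] $\neg\neg B\to B$.
\end{itemize}
Both rules commute with the translation and preserve $\axs$-validity, so it remains to check the axioms. We may read $\bot^-$ as the equivalent formula $\bot$.

The axioms in (1) translate to instances of themselves. They are $\axs$-valid by Section~\ref{subsec:igl} and the validity of $\dia{y}B\to\neg[y]\neg B$. Those in (2) translate to instances of $C\leftrightarrow C$. For (3), we show by induction on $B$ that $\neg\neg B^-\to B^-$ is valid. Only the box case goes beyond intuitionistic propositional logic, and it follows from IH and the validity of $\neg\neg[x]C\to[x]\neg\neg C$.

To check this last formula, let $\neg\neg[x]C$ hold at $w$, and let $w\le u$, $uR_xv$, and $v\le v'$. By (F2), $u'R_xv'$ for some $u'\ge u$. Then $[x]C$ holds at some $u''\ge u'$, and by (F1), $C$ holds at some $v''\ge v'$. Hence $\neg\neg C$ holds at $v$.
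\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Each part of the proof in~\cite{Lyo25} has a small counterpart in ours. Weakening is absorbed by the quantification over $H$ in the definition of a cover. Inversion and contraction are replaced by (S3). The shift rule is replaced by the assignment $u\mapsto v$, and the permutation of cuts by the two-line $\cut$ case of Lemma~\ref{lem:proofs}. Apart from $x\in L_x$, the grammar enters only through Lemma~\ref{lem:paths}.

Forcing is defined from finite sequents and their proofs alone, and the proof of Theorem~\ref{thm:cut} is constructive. A witness for $G\preceq H$ is a finite chain of rule instances, a witness for $G\cov X$ is an operation that returns proofs, and it is decidable whether a labeled formula occurs in an input. The argument therefore computes a cut-free proof from a proof with cuts. Unlike the procedure of~\cite{Lyo25}, it does not proceed by local rewriting, and it does not show that the structural rules preserve height. Neither property is part of the cut-admissibility theorem. It would be interesting to see whether the search order also removes the structural lemmas for other calculi with propagation rules, such as the quantified systems of~\cite{LyoOrl26}.

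\end{document}
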